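\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PV}{\mathbb{P}(V)}

\title{Free boundary actions of automaton groups\\ via retracts of the Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study groups generated by invertible transducers in which every point of the boundary has trivial stabilizer. From the action of the dual we first build a vertex-transitive retract of the Cayley graph. We then show that either the group is virtually nilpotent, or this retract is infinite and has a transitive group of automorphisms each of which has only finite orbits. We exclude the second possibility for linear, solvable and hyperbolic groups. In particular, a linear automaton group acting freely on the boundary is virtually nilpotent. Finally, we prove that the existence of a finite Schreier graph on the boundary is undecidable, even for transducers generating $\Z^3$.
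\end{abstract}

\section{Introduction}

A group $G$ generated by a finite invertible transducer on an alphabet $A$ acts on the boundary $A^\omega$ of a rooted tree. For several well known examples, including free, lamplighter and Baumslag--Solitar groups, almost every point has trivial stabilizer. Grigorchuk and Savchuk \cite{GS} observed that in these examples there is nevertheless a singular point, whose stabilizer is not trivial. On the other hand, the adding machine acts freely, and so do some non-abelian nilpotent groups. This leads to the open problem, recorded in this form in \cite{DR2}, of whether an automaton group acting freely on the boundary must be virtually nilpotent.

D'Angeli and Rodaro \cite{DR1} proved that if $G$ is infinite and acts freely, then the semigroup of the enriched dual is torsion-free. The later restrictions on $G$ itself that we know of concern reversible transducers. A reversible example must be bireversible \cite{DR2,DGKPR} and, as stated in the introduction of \cite{DR2}, it must generate a torsion group. For contracting groups there is a characterization of the absence of singular points \cite{DGKPR}, and the classical growth argument for expanding maps is available \cite{Franks}, \cite[Section 6.1]{Nek}.

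Here we treat arbitrary invertible transducers, and from the hypothesis of \cite{DR1} we draw a conclusion on the structure of $G$. Our main result, Theorem~\ref{thm:main}, shows that \emph{an automaton group acting freely on the boundary is virtually nilpotent whenever it is linear over some field, virtually solvable, or hyperbolic}. The same holds if the identity is accessible from every state. The first two classes contain all the groups in the classification of \cite{GS}, so the singular points observed there occur for every essentially free action of those groups by a finite transducer.

With no assumption on $G$, the theorem leaves one alternative to virtual nilpotency, of Burnside type: the Cayley graph retracts onto an infinite graph with a transitive group of automorphisms, each of which has only finite orbits. We do not exclude this alternative in general, so the problem is not completely settled. For bireversible transducers it amounts to an infinite torsion group, whose non-existence is an open conjecture of Godin and Klimann \cite{GK}; see \cite{CV}.

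It is also shown in \cite{DR1} that one can decide whether some Schreier graph on the boundary has at most a given number of vertices. Without the bound, the problem is undecidable for semigroups of complete reversible transducers \cite{DFRW}. Theorem~\ref{thm:undec} shows that it is undecidable for groups.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:retract} we construct the retract and relate it to the growth of $G$. In Section~\ref{sec:helix} we pass from its automorphisms to stabilizers of periodic points. Section~\ref{sec:appl} deals with solvable and linear groups, and the last section collects the consequences for the boundary.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\A=(Q,A,\cdot,\circ)$ is a finite invertible transducer and $G=\mathcal{G}(\A)$ is the group of automorphisms of the tree $A^*$ generated by its states. For $g\in G$ and $u\in A^*$ we write $g\circ u$ for the image of $u$ and $g\cdot u\in G$ for the \emph{section} of $g$ at $u$, so that $g\circ(uv)=(g\circ u)((g\cdot u)\circ v)$. We have
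\begin{equation}\label{eq:sections}
(gh)\cdot u=\big(g\cdot(h\circ u)\big)(h\cdot u),\qquad
(g\cdot u)(h\cdot u)^{-1}=(gh^{-1})\cdot(h\circ u).
\end{equation}
The transducer is \emph{reversible} if every letter permutes $Q$. The group is \emph{contracting} if there is a finite set which, for each $g\in G$, contains $g\cdot u$ for all sufficiently long $u$. A point of $A^\omega$ is \emph{periodic} if it equals $u^\omega$ for some $u\in A^+$. It is \emph{singular} if some element fixes it without fixing a neighborhood of it pointwise.

The set $S=Q\cup Q^{-1}\cup\{1\}\subseteq G$ is closed under sections. Let $|g|$ be the word length with respect to $S$. We regard $G$ as its Cayley graph, with distance $d(g,h)=|gh^{-1}|$, and subsets of $G$ as induced subgraphs. Consecutive vertices of a path are allowed to coincide. We write $B_n$ for the ball of radius $n$ about $1$, so the ball about $x$ is $B_nx$. A map $G\to G$ is \emph{non-expanding} if it does not increase $d$, and the image of a non-expanding idempotent is a \emph{retract}. A retract is connected and isometrically embedded, as one sees by applying the idempotent to geodesics. Composition of maps is written by juxtaposition, from right to left. By \eqref{eq:sections}, the maps $x\mapsto x\cdot u$ are non-expanding. They describe the action on $G$ of the semigroup of the enriched dual of \cite{DR1}.

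We use freeness only through two of its consequences.
\begin{enumerate}
\item[(F1)] No non-trivial element of $G$ fixes a cylinder $uA^\omega$ pointwise.
\item[(F2)] The stabilizer of every periodic point is a torsion group.
\end{enumerate}
Condition (F1) also holds for \emph{essentially free} actions, those in which almost every point has trivial stabilizer for the uniform measure. It implies that, for each $u\in A^*$, an element $g$ is determined by the pair $(g\circ u,\,g\cdot u)$.

\section{A retract of the Cayley graph via the dual}\label{sec:retract}

For $u\in A^*$ and $g\in G$ define $\tau_{u,g}:G\to G$ by
$$
\tau_{u,g}(x)=(x\cdot u)g.
$$
For the empty word this is the right translation $\rho_g$. These maps are non-expanding, and they form a monoid because $\tau_{v,h}\tau_{u,g}=\tau_{u(g\circ v),\,(g\cdot v)h}$. Let $\M$ be its closure for pointwise convergence: a map belongs to $\M$ if on every finite set it agrees with some $\tau_{u,g}$. Then $\M$ is again a monoid of non-expanding maps. The elements of the submonoid $\M_1=\{\sigma\in\M:\sigma(1)=1\}$ send each $B_n$ into itself, so $\M_1$ is compact. On any finite set, an element of $\M_1$ agrees with a map $x\mapsto x\cdot u$.

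The next proposition is modeled on the minimal rank argument for finite transformation semigroups, and on the transitivity of the core of a finite vertex-transitive graph (see \cite{HN}). Put
$$
r_n=\min\{|\sigma(B_nx)|:\sigma\in\M,\ x\in G\}.
$$

\begin{prop}\label{prop:retract}
There is an idempotent $e\in\M_1$ whose image $Y$ has the following properties.
\begin{enumerate}
\item[i)] $|Y\cap B_ny|=r_n$ for all $y\in Y$ and $n\ge0$.
\item[ii)] Every $\sigma\in\M$ preserves distances on $Y$.
\item[iii)] $L=\{e\sigma|_Y:\sigma\in\M\}$ is a vertex-transitive group of automorphisms of $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $I_n=\{\sigma\in\M_1:|\sigma(B_n)|=r_n\}$. Composing on both sides with right translations shows that $I_n\ne\emptyset$. Each $I_n$ is a closed two-sided ideal of $\M_1$, so finitely many of them always intersect. By compactness there is $\alpha\in\bigcap_nI_n$. As $\alpha$ sends each finite set $B_n$ into itself, the powers $\alpha^{k!}$ converge to an idempotent $e\in\bigcap_nI_n$. For $y\in Y=e(G)$ we have $e(B_ny)=Y\cap B_ny$.

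If $\sigma\in\M$, then $|\sigma(Y\cap B_n)|=|\sigma e(B_n)|\ge r_n=|Y\cap B_n|$ for all $n$. Hence $\sigma$ is injective on $Y$. The set $Y\cap B_ny=e(B_ny)$ has at least $r_n$ elements, and $e\rho_{y^{-1}}$ sends it injectively into $Y\cap B_n$. This proves i).

By i), the injection $e\sigma:Y\cap B_ny\to Y\cap B_n\,e\sigma(y)$ is a bijection for all $y\in Y$ and all $n$. Thus $e\sigma|_Y$ is a bijective isometry of $Y$. Since $e$ and $\sigma$ are non-expanding, ii) follows.

The set $L$ is a monoid, and it is transitive since $e\rho_{y^{-1}y'}$ sends $y$ to $y'$. Given $f\in L$, choose $f'\in L$ with $f'f(1)=1$, and write $f'f=\beta|_Y$ with $\beta\in\M_1$. Since $\beta$ permutes each $Y\cap B_n$, any accumulation point of $(\beta^{k!-1})_k$ in $\M_1$ restricts on $Y$ to $(f'f)^{-1}$. Hence $f^{-1}=(f'f)^{-1}f'\in L$.
\end{proof}

We fix $e$, $Y$ and $L$ from now on. When $Y$ is finite, sections contract lengths on average. This is enough for the counting argument used by Franks for expanding maps \cite{Franks}.

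\begin{prop}\label{prop:growth}
If {\rm(F1)} holds and $Y$ is finite, then $G$ is virtually nilpotent.
\end{prop}
\begin{proof}
Choose $c\ge1$ with $Y\subseteq B_{c-1}$, and a word $z$ with $x\cdot z=e(x)$ for all $x\in B_{2c}$. Every word containing $z$ as a factor sends $B_{2c}$ into $B_{c-1}$. Choose $m$ so large that the proportion of words of $A^m$ avoiding $z$ is at most $1/(2c)$. For $x\in B_{2c}$, the mean of $|x\cdot u|$ over $u\in A^m$ is then at most $c$.

Any $g\in B_{2ck}$ is a product of $k$ elements of $B_{2c}$. Since $G$ permutes $A^m$, \eqref{eq:sections} shows that the mean of $|g\cdot u|$ is at most $ck$. So $g\cdot u\in B_{ck}$ for some $u\in A^m$. By (F1) the triple $(u,\,g\circ u,\,g\cdot u)$ determines $g$, whence
$$
|B_{2ck}|\le|A|^{2m}\,|B_{ck}|\qquad(k\ge1).
$$
Thus $G$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gromov}.
\end{proof}

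\section{Helix graphs and periodic points}\label{sec:helix}

The map $(s,u)\mapsto(s\cdot u,\,s\circ u)$ defines the helix graphs of \cite{AKLMP}. Its cycles give elements fixing periodic points, a fact used in \cite{DGKPR}. The difficulty is that these elements may be trivial. The following lemma gives a way to ensure that they are not.

\begin{lemma}\label{lem:helix}
Let $u\in A^+$ and $g\in G$. If the sequence $x_k=\tau_{u,g}^k(1)$, $k\ge0$, takes infinitely many values, then {\rm(F2)} fails.
\end{lemma}
\begin{proof}
Put $s_k=x_{k+1}x_k^{-1}$ and $u_k=x_k\circ u$. By \eqref{eq:sections},
$$
s_{k+1}=(x_{k+1}\cdot u)(x_k\cdot u)^{-1}=s_k\cdot u_k,\qquad u_{k+1}=s_k\circ u_k.
$$
So $(s_k,u_k)_k$ is a trajectory of a map of the finite set $B_{|g|}\times A^{|u|}$ into itself. It therefore has some period $p\ge1$ from some index $j$ on. Let $h=s_{j+p-1}\cdots s_j$. For $n\ge0$ and $0\le i<p$ we have $x_{j+np+i}=s_{j+i-1}\cdots s_j\,h^nx_j$, so $h$ has infinite order.

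Let $\xi_k=u_ku_{k+1}u_{k+2}\ldots\in A^\omega$. The displayed relations give $s_k\circ\xi_k=\xi_{k+1}$. Hence $h\circ\xi_j=\xi_{j+p}=\xi_j$, and $\xi_j$ is periodic.
\end{proof}

An element of $L$ agrees with a map $\tau_{u,g}$ only on a finite set, so we need a local-to-global principle. The next lemma is a combinatorial form of the idea behind Willis's theorem that, in a totally disconnected locally compact group, the elements lying in compact subgroups form a closed set \cite{Willis}; compare \cite{Moller}. Call two tuples of vertices of $Y$ \emph{equivalent} if an element of $L$ sends one to the other.

\begin{lemma}\label{lem:local}
Let $f\in L$ and $y_i=f^i(1)$, $i\in\Z$. There is $N\ge1$ with the following property. If $z_0,z_1,\ldots\in Y$ and each $(z_k,\ldots,z_{k+N})$ is equivalent to $(y_0,\ldots,y_N)$, then $(z_0,\ldots,z_n)$ is equivalent to $(y_0,\ldots,y_n)$ for every $n$.
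\end{lemma}
\begin{proof}
For $n\ge1$ let $O_n$ be the orbit of $y_0$ under the pointwise stabilizer in $L$ of $y_{-1},\ldots,y_{-n}$. These sets decrease and lie in a ball about $y_{-1}$. So there is $N$ with $O_n=O_N$ for all $n\ge N$.

The assertion holds for $n\le N$. Suppose that it holds for some $n\ge N$. Applying an element of $L$, we may assume that $z_i=y_i$ for $0\le i\le n$. The tuples $(z_{n+1-N},\ldots,z_{n+1})$ and $(y_{n+1-N},\ldots,y_{n+1})$ are equivalent and have the same first $N$ entries. Hence
$$
z_{n+1}\in f^{n+1}(O_N)=f^{n+1}(O_{n+1}).
$$
The last set is the orbit of $y_{n+1}$ under the pointwise stabilizer of $y_0,\ldots,y_n$, which gives the assertion for $n+1$.
\end{proof}

\begin{prop}\label{prop:closing}
If {\rm(F2)} holds, then every element of $L$ has only finite orbits on $Y$.
\end{prop}
\begin{proof}
Suppose that $f\in L$ has an infinite orbit. Since balls are finite, no positive power of $f$ fixes $1$, so the points $y_i=f^i(1)$ are distinct. Let $N$ be given by Lemma~\ref{lem:local}.

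Fix $a\in A$. As $L$ is a group, we can write $f=e\sigma e\tau_{a,1}|_Y$ with $\sigma\in\M$. Approximating $e\sigma e$ on a finite set, we find $\tau=\tau_{u,g}$, with $u$ starting with $a$, such that $\tau(y_i)=y_{i+1}$ for $0\le i<N$. Put $z_k=e\tau^k(1)$. Then
$$
z_{k+i}=e\tau^k(y_i)\qquad(k\ge0,\ 0\le i\le N),
$$
and $e\tau^k|_Y\in L$. By Lemma~\ref{lem:local} the $z_k$ are distinct. Hence so are the $\tau^k(1)$, and Lemma~\ref{lem:helix} contradicts (F2).
\end{proof}

\section{Applications to solvable and linear groups}\label{sec:appl}

The map $g\mapsto e\rho_g|_Y$ from $G$ to $L$ need not be a homomorphism, so Proposition~\ref{prop:closing} does not directly restrict the orders of the elements of $G$. In this section we use the structure of $G$ to show that $Y$ is finite.

\subsection{Solvable groups}

Let $\N_j$ be the class of groups having a normal series of length at most $j$ with nilpotent factors, where $\N_0$ consists of the trivial group. It is closed under subgroups. By Fitting's theorem and induction on $j$, the product of two normal $\N_j$-subgroups is in $\N_j$.

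\begin{prop}\label{prop:solvable}
Suppose that {\rm(F1)} and {\rm(F2)} hold and that $G$ is virtually solvable. Then, for every $a\in A$, the map $\Phi:x\mapsto x\cdot a$ has only finitely many periodic elements in $G$.
\end{prop}
\begin{proof}
The set $P$ of periodic elements contains $1$. It is connected, being the image of the non-expanding idempotent $\lim_k\Phi^{k!}$. Call $(Z,K,N)$ a \emph{triple of type $(j,r)$} if
\begin{itemize}
\item $Z\subseteq G$ is connected, $P\subseteq Z$ and $\Phi(Z)\subseteq Z$;
\item $K\le G$, and $Z$ is a finite union of cosets $zK$;
\item $N\trianglelefteq K$, $N\in\N_j$, and $K/N$ is polycyclic of Hirsch length $r$.
\end{itemize}
Triples exist: take $Z=G$ and let $K=N$ be solvable of finite index. In any triple $K$ is finitely generated, since it acts freely and with finitely many orbits on the connected locally finite graph $Z$. Replacing $K$ by a subgroup of finite index, and $N$ by its intersection with that subgroup, preserves the type.

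Choose a triple whose type $(j,r)$ is lexicographically least. If $r=0$ and $j>0$, then $N$ has finite index in $K$ and is an extension of an $\N_{j-1}$-group by a finitely generated nilpotent group. This gives a smaller type. If $r=j=0$, then $Z$ is finite and we are done. We assume $r>0$ and derive a contradiction in three steps.

\smallskip
\emph{Step 1: $\Phi$ induces a linear map.} An infinite polycyclic group has a subgroup of finite index with infinite abelianization. Passing to a subgroup of finite index, we may assume that the torsion-free rank $m$ of the abelianization of $K/N$ is maximal among all such subgroups. Then $1\le m\le r$. Let $\theta:K\to\Z^m$ be an epimorphism vanishing on $N$. Using coset representatives, extend it to a map $\theta:Z\to\Z^m$ with $\theta(xk)=\theta(x)+\theta(k)$ for $x\in Z$, $k\in K$.

Let $H$ be the stabilizer of $a$ in $K$. By \eqref{eq:sections}, $\Phi(xk)=\Phi(x)\Phi(k)$ for $x\in G$ and $k\in H$. So $\Phi|_H$ is a homomorphism, and it is injective by (F1). Its image lies in $Z$, hence meets only finitely many cosets of $K$. Therefore $K'=\{k\in H:\Phi(k)\in K\}$ has finite index in $K$.

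Put $N'=\{k\in K':\Phi(k)\in N\}$ and $N''=(N\cap K')N'$. Both are normal $\N_j$-subgroups of $K'$. The group $K'/N'$ embeds in $K/N$, so its Hirsch length is at most $r$. By minimality, that of $K'/N''$ is at least $r$. Thus $N''/N'$ is finite, and the homomorphism $\theta\Phi:K'\to\Z^m$ vanishes on $N\cap K'$. By maximality of $m$, there is a linear map $M$ of $\R^m$ with $\theta\Phi=M\theta$ on $K'$. The function $\theta\Phi-M\theta$ is constant on each of the finitely many cosets $zK'\subseteq Z$, so
\begin{equation}\label{eq:linear}
\theta(\Phi(x))=M\theta(x)+O(1)\qquad(x\in Z).
\end{equation}

\smallskip
\emph{Step 2: $M$ has spectral radius less than $1$.} We use the standard polytope of a periodic graph. Let $n_0=|Z/K|$. Consider the vectors $\theta(k)/\ell$, where $k\in K$, $1\le\ell\le n_0$, and some path of length $\ell$ in $Z$ joins a vertex $x$ to $xk$. There are finitely many of them, say $v_1,\ldots,v_q$, and $0$ is among them. Let $\Pi$ be their convex hull.

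The increment of $\theta$ along an oriented edge depends only on the $K$-orbit of that edge. A path in the quotient graph $Z/K$ decomposes into closed paths of length at most $n_0$ and a remainder of length less than $n_0$. So the increment of $\theta$ along a path of length $\ell$ in $Z$ lies within bounded distance of $\ell\Pi$. As $Z$ is connected, the $v_i$ span $\R^m$.

Let $\gamma$ be a path defining $v_i=\theta(k)/\ell$, and apply $\Phi$ to the concatenation of $\gamma,\gamma k,\ldots,\gamma k^{n-1}$. We obtain a path in $Z$ of length $n\ell$, whose increment is $n\ell Mv_i+O(1)$ by \eqref{eq:linear}. Letting $n\to\infty$ gives $Mv_i\in\Pi$. Hence $M$ is induced, on a quotient of $\R^q$, by a stochastic matrix. By the Perron--Frobenius theorem, each eigenvalue of $M$ has modulus less than $1$ or is a root of unity.

Suppose that a root of unity occurs. Then $\chi M^n=\chi$ for some $n\ge1$ and some non-zero linear form $\chi$ on $\R^m$. By \eqref{eq:linear} there is a constant $C'$ such that
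$$
\chi\theta\big(\tau_{a^n,k}(x)\big)\ge\chi\theta(x)+\chi\theta(k)-C'\qquad(x\in Z,\ k\in K).
$$
If we choose $k$ with $\chi\theta(k)>C'$, the orbit of $1$ under $\tau_{a^n,k}$ is infinite. By Lemma~\ref{lem:helix} this contradicts (F2).

\smallskip
\emph{Step 3: a smaller triple.} Choose a norm on $\R^m$ with $\kappa=\|M\|<1$, and let $C$ bound the error in \eqref{eq:linear}. The set
$$
D=\{x\in Z:\|\theta(x)\|\le C/(1-\kappa)\}
$$
satisfies $\Phi(D)\subseteq D$ and is a finite union of cosets of $K_0=\ker(\theta|_K)$. It contains $P$, as one sees by considering the maximum of $\|\theta\|$ on a cycle of $\Phi$.

Let $Z_1$ be the component of $D$ containing $P$, and let $K_1=\{k\in K_0:Z_1k=Z_1\}$. The set $\Phi(Z_1)$ is connected and contains $1$, so it lies in $Z_1$. Two vertices of $Z_1$ in the same coset of $K_0$ are in the same coset of $K_1$, so $Z_1/K_1$ is finite. Thus $(Z_1,K_1,N\cap K_1)$ is a triple of type $(j,r_1)$ with $r_1\le r-m$, a contradiction.
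\end{proof}

\subsection{Linear groups}

We first find a random walk on $G$ which all the maps $e\sigma$ send to the same random walk on $Y$. A \emph{star} is a set $\sigma(Y)\cap B_1$, where $\sigma\in\M$ and $1\in\sigma(Y)$. Stars are subsets of $S$, so there are finitely many. Let $S_0$ be their union, let $G_0=\langle S_0\rangle$, and let $\mu$ be the average of the uniform probability measures on the stars. We write $g_k=s_k\cdots s_1$, where the $s_i$ are independent with law $\mu$.

\begin{lemma}\label{lem:walk}
With this notation, the following hold.
\begin{enumerate}
\item[i)] $S_0$ is symmetric and closed under sections, and $Y\subseteq G_0$.
\item[ii)] For $\sigma\in\M$ and $x\in G$, the law of $e\sigma(g_kx)$ depends only on $k$ and $e\sigma(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) If $1,s\in\sigma(Y)$, then $1,s^{-1}\in\rho_{s^{-1}}\sigma(Y)$ and $1,s\cdot a\in\tau_{a,1}\sigma(Y)$. If $y,y'\in Y$ are adjacent, then $y'y^{-1}$ lies in the star $\rho_{y^{-1}}(Y)\cap B_1$. As $Y$ is connected and contains $1$, it lies in $G_0$.

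ii) By Proposition~\ref{prop:retract}, a star $T$ has $r_1$ elements and every member of $\M$ is injective on it. So $e\sigma\rho_x$ is a bijection from $T$ onto $Y\cap B_1\,e\sigma(x)$. Hence $(e\sigma(g_kx))_k$ is the Markov chain which starts at $e\sigma(x)$ and moves from each $y$ to a uniformly chosen vertex of $Y\cap B_1y$.
\end{proof}

Let $V$ be a vector space of finite dimension at least $2$ over a local field, and let $\delta$ be a standard metric on $\PV$. Projective transformations are Lipschitz for $\delta$. A subgroup of $\PGL(V)$ is \emph{strongly irreducible} if it preserves no finite union of proper non-zero subspaces. An element is \emph{proximal} if its lifts have exactly one eigenvalue of maximal modulus, counted with multiplicity. We need two known results. The first is due to Tits and to Margulis and Soifer \cite{Tits,MS}; see also \cite[Section 4]{BG}.

\begin{theorem}\label{thm:tits}
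A finitely generated linear group which is not virtually solvable has a homomorphism to some $\PGL(V)$ as above, whose image is strongly irreducible and contains a proximal element.
\end{theorem}

The second goes back to Furstenberg, Le Page, and Guivarc'h and Raugi; see \cite[Chapters 4 and 13]{BQ} for arbitrary local fields.

\begin{theorem}\label{thm:random}
Let $\eta$ be a probability measure on $\PGL(V)$ whose support is finite and symmetric and generates a strongly irreducible group containing a proximal element. Then there is a unique $\eta$-stationary probability measure $\nu$ on $\PV$. It gives mass zero to every proper projective subspace, and
$$
\varepsilon_k=\sup_{p,p'\in\PV}\int\delta(gp,gp')\,d\eta^{*k}(g)\longrightarrow0.
$$
\end{theorem}

Suppose that $G_0$ acts on $\PV$ through a homomorphism as in Theorem~\ref{thm:tits}. We apply Theorem~\ref{thm:random} to the law of the image of $s_1^{-1}$. By stationarity and since $\varepsilon_k\to0$, the law of $g_k^{-1}p$ converges to $\nu$ for every $p\in\PV$. The next proof is a finite version of Zimmer's method of attaching boundary measures to an amenable equivalence relation \cite{Zimmer}.

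\begin{lemma}\label{lem:invariant}
In this situation, assume {\rm(F1)}. If $t\in G_0$ and $t\cdot w=1$ for some $w\in A^*$, then $t$ preserves $\nu$.
\end{lemma}
\begin{proof}
Fix $p\in\PV$ and a Lipschitz function $F:\PV\to\R$. Let $C$ be a Lipschitz constant for both $F$ and $p'\mapsto F(t^{-1}p')$. For $u\in A^*$ and $x\in G_0$ put
$$
[x]_u=\{x'\in G_0:x'\cdot u=x\cdot u\}.
$$
This set is finite by (F1), and $[x]_u=[1]_{x\circ u}\,x$ by \eqref{eq:sections}. Let $F_u(x)$ be the mean of $F(x'^{-1}p)$ over $x'\in[x]_u$. For fixed $u$ it depends only on $x\cdot u$.

Fix $k$, and choose a word $z$ with $x\cdot z=e(x)$ on $B_{k+|t|}$. Choose $n$ so large that $\Omega=A^n\cap wA^*zA^*$ has at least $\frac12|A|^{n-|w|}$ elements. If $u=wu_1zu_2\in\Omega$, then
$$
x\cdot u=e(x\cdot wu_1)\cdot u_2\qquad(x\in B_{k+|t|}).
$$
Since $t\cdot wu_1=1$, Lemma~\ref{lem:walk} ii) shows that $g_k\cdot u$ and $(g_kt)\cdot u$ have the same law. Therefore
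\begin{equation}\label{eq:equal}
\E F_u(g_k)=\E F_u(g_kt)\qquad(u\in\Omega).
\end{equation}

Now let $x\in\{1,t\}$, and let $u$ be uniform in $A^n$ and independent of $g_k$. Because $G$ permutes $A^n$, the word $v=(g_kx)\circ u$ is also independent of $g_k$. Moreover, $F_u(g_kx)$ is the mean of $F(x^{-1}g_k^{-1}c^{-1}p)$ over $c\in[1]_v$. Conditioning on $v$, we obtain
\begin{equation}\label{eq:close}
\frac1{|A|^n}\sum_{u\in A^n}\E\,\big|F_u(g_kx)-F(x^{-1}g_k^{-1}p)\big|\le C\varepsilon_k.
\end{equation}
Keeping only the terms with $u\in\Omega$ in \eqref{eq:close} and using \eqref{eq:equal} gives
$$
\big|\E F(g_k^{-1}p)-\E F(t^{-1}g_k^{-1}p)\big|\le4C|A|^{|w|}\varepsilon_k.
$$
Letting $k\to\infty$, we see that $F$ has the same integral for $\nu$ and for $t^{-1}\nu$. As $F$ was an arbitrary Lipschitz function, the two measures coincide.
\end{proof}

\begin{prop}\label{prop:linear}
Suppose that {\rm(F1)} and {\rm(F2)} hold. If $G_0$ is linear, then it is virtually solvable.
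\end{prop}
\begin{proof}
Otherwise let $G_0$ act on $\PV$ as above. For $g\in\PGL(V)$ with lift $\hat g$, put $\lambda(g)=\log(\|\hat g\|\,\|\hat g^{-1}\|)$, using an operator norm. This function is subadditive and invariant under inversion.

The stabilizer of $\nu$ in $\PGL(V)$ is compact. Indeed, an unbounded sequence in it would have a subsequence with lifts converging to a non-zero singular matrix. The kernel of that matrix has mass zero, so $\nu$ would be supported on its image, which is impossible. Let $C$ bound $\lambda$ on this stabilizer. Taking a power of a proximal element, choose $h\in G_0$ with $\lambda(h^n)\ge(C+1)n$ for all $n\ge1$.

Given $x\in G_0$, choose a word $z$ with $x\cdot z=e(x)=e(x)\cdot z$. By \eqref{eq:sections}, the element $e(x)x^{-1}\in G_0$ has trivial section at $x\circ z$. So $\lambda(e(x)x^{-1})\le C$ by Lemma~\ref{lem:invariant}.

Let $f=e\rho_h|_Y\in L$ and $y_n=f^n(1)$. Applying the last inequality to $x=y_nh$ gives $y_{n+1}=t_ny_nh$ with $\lambda(t_n)\le C$. Thus $y_n=t_{n-1}\cdots t_0h^n$, and $\lambda(y_n)\ge n$. So $f$ has an infinite orbit, contrary to Proposition~\ref{prop:closing}.
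\end{proof}

\section{Dynamics on the boundary}\label{sec:dynamics}

\subsection{Trivial stabilizers}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite invertible transducer such that $G=\mathcal{G}(\A)$ acts freely on $A^\omega$ or, more generally, satisfies {\rm(F1)} and {\rm(F2)}. Then $G$ is virtually nilpotent, or its Cayley graph has an infinite retract with a vertex-transitive group of automorphisms each of which has only finite orbits. Moreover, $G$ is virtually nilpotent in each of the following cases:
\begin{enumerate}
\item[i)] $G$ is linear over some field;
\item[ii)] $G$ is virtually solvable;
\item[iii)] $G$ is hyperbolic;
\item[iv)] $G$ is contracting, or every state of $\A$ has a trivial section.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Propositions~\ref{prop:retract}, \ref{prop:growth} and~\ref{prop:closing}. By Proposition~\ref{prop:growth}, it remains to show that $Y$ is finite in each case.

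i), ii) The group $G_0$ is virtually solvable, in case i) by Proposition~\ref{prop:linear}. By Lemma~\ref{lem:walk} it contains $Y$ and is generated by a finite invertible transducer with set of states $S_0$. It inherits (F1) and (F2). Fix $a\in A$. By Proposition~\ref{prop:solvable}, the set $P$ of periodic elements of $x\mapsto x\cdot a$ in $G_0$ is finite. Any finite subset of $Y$ is sent into $P$ by $x\mapsto x\cdot a^n$ for large $n$, and this map is injective on $Y$. Hence $|Y|\le|P|$.

iii) The graph $Y$ is isometrically embedded in $G$, so it is hyperbolic. A group acting coboundedly by isometries on an unbounded geodesic hyperbolic space contains an element with unbounded orbits \cite[Section 3]{CCMT}. By Proposition~\ref{prop:closing}, $Y$ is finite.

iv) If $G$ is contracting, argue as in i), with the finite set from the definition in place of $P$. If every state has a trivial section, then so does every element of $S$, since $q^{-1}\cdot(q\circ u)=(q\cdot u)^{-1}$. Treating the elements of $S$ one after another, we find a word $u$ with $S\cdot u=\{1\}$. Thus $r_1=1$, and $Y=\{1\}$ by connectedness.
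\end{proof}

Under (F1), every point with non-trivial stabilizer is singular. This gives the following explanation of the observation of Grigorchuk and Savchuk.

\begin{cor}
Let $G=\mathcal{G}(\A)$ be linear, virtually solvable or hyperbolic, and not virtually nilpotent. If $G$ acts essentially freely on $A^\omega$, then some periodic point is singular and is fixed by an element of infinite order.
\end{cor}

In Theorem~\ref{thm:main}, ``nilpotent'' cannot be replaced by ``abelian''. Let $G$ be the group of upper unitriangular $3\times3$ integer matrices, and let $\psi$ be the endomorphism multiplying the two superdiagonal entries by $2$ and the corner by $4$. The virtual endomorphism $\psi^{-1}$ defines a self-similar action on $16$ letters, which is finite-state by \cite{BK}. The stabilizer of a vertex of level $n$ is conjugate to $\psi^n(G)$, so it consists of matrices congruent to the identity modulo $2^n$. Hence the action on the boundary is free.

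For reversible transducers we recover the statement of \cite{DR2} recalled in the introduction, with torsion stabilizers in place of trivial ones.

\begin{cor}
If $\A$ is reversible and {\rm(F2)} holds, then $G$ is a torsion group.
\end{cor}
\begin{proof}
Every letter permutes $Q^n$, and hence its finite image in $G$. So the idempotent $e$ permutes this image, and therefore fixes it pointwise. Thus $Y$ contains the semigroup generated by $Q$. For $g$ in this semigroup we have $(e\rho_g)^n(1)=g^n$, so $g$ has finite order by Proposition~\ref{prop:closing}. In particular, the semigroup is all of $G$.
\end{proof}

\subsection{Finite Schreier graphs}

We finally show that the bound on the size in the decidability result of \cite{DR1} cannot be removed. A finite set of matrices is \emph{mortal} if some product of its members, with repetitions allowed, is zero. Paterson \cite{Paterson} proved that mortality of $3\times3$ integer matrices is undecidable. We encode it with the usual transducers for addition with carries (see \cite{BS,Nek}).

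\begin{theorem}\label{thm:undec}
It is undecidable whether the group generated by a given invertible transducer has a finite Schreier graph on the boundary. This remains true for transducers generating a contracting group isomorphic to $\Z^3$.
\end{theorem}
\begin{proof}
Let $M_1,\ldots,M_k$ be $3\times3$ integer matrices. Adding $M_0=I$ does not affect mortality. Use the maximum norm on $\R^3$, and put $c=\max_i\|M_i\|$ and $b=2c$. Let $D=\{0,\ldots,b-1\}^3$ and $A=\{0,\ldots,k\}\times D$. For $x\in\Z^3$ and $(i,v)\in A$, write $x+v=v'+by$ with $v'\in D$ and $y\in\Z^3$, and set
$$
x\circ(i,v)=(i,v'),\qquad x\cdot(i,v)=M_iy.
$$
Carries add, so these rules define a self-similar action of $\Z^3$. We have $\|x\cdot(i,v)\|\le\frac12\|x\|+c$. Hence the generating set $Q=\{x:\|x\|\le2c\}$ is closed under sections and contains all sufficiently deep sections of each element. This gives a computable invertible transducer generating a contracting group.

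A vector $x$ fixes $\xi=(i_1,v_1)(i_2,v_2)\ldots$ if and only if
$$
b^{-n-1}M_{i_n}\cdots M_{i_1}x\in\Z^3\qquad\text{for all }n\ge0.
$$
Taking all $i_n=0$ shows that the action is faithful. If $M_{i_n}\cdots M_{i_1}=0$, then $b^n\Z^3$ fixes $\xi$, so the orbit of $\xi$ is finite. Conversely, if the orbit of $\xi$ is finite, then $m\Z^3$ fixes $\xi$ for some $m\ge1$. The matrices $mb^{-n-1}M_{i_n}\cdots M_{i_1}$ are then integral and have norm at most $m2^{-n}$, so they vanish for large $n$. Thus a finite Schreier graph exists exactly when the given set is mortal.
\end{proof}

\end{document}
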